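\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Strongly reflexive non-nuclear abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a strongly reflexive topological Abelian group need not be nuclear, which answers a question of Au{\ss}enhofer. Our first example has no infinite compact subsets, and its completion contains a copy of every separable locally quasi-convex group. The second is a Polish group such that neither it nor its dual is nuclear. Both are constructed in ZFC, and neither the groups nor their duals have nontrivial proper closed subgroups.

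2020 Mathematics Subject Classification: 43A40, 22A05 (primary), 54H11, 54E52, 46A11 (secondary).
\end{abstract}

\maketitle

\section{Introduction}
For a topological Abelian group $G$, let $G^\wedge$ be its group of continuous characters with the compact-open topology. One calls $G$ \emph{reflexive} when evaluation $\alpha_G\colon G\to G^{\wedge\wedge}$ is a topological isomorphism. By the Pontryagin--van Kampen theorem, locally compact Abelian groups are reflexive. They are even \emph{strongly reflexive}: all closed subgroups and all Hausdorff quotients of $G$ and of $G^\wedge$ are reflexive.

Outside the locally compact class, strong reflexivity is much rarer than reflexivity. Brown, Higgins and Morris \cite{BHM} established it for countable products of lines and circles. Banaszczyk introduced the \emph{nuclear} groups, which include the locally compact groups, the precompact groups and the nuclear locally convex spaces, and proved that complete metrizable nuclear groups are strongly reflexive \cite[(17.3)]{Ba}. Au{\ss}enhofer extended this to \v{C}ech-complete nuclear groups \cite[20.40]{Au1} and to nuclear locally $k_\omega$-groups \cite[Theorem~6.17]{Au2}; see \cite{CDM} for a survey. In the opposite direction, every non-nuclear Fr\'echet space has a Hausdorff quotient group whose characters do not separate points \cite{BB}. Thus a Fr\'echet space is strongly reflexive exactly when it is nuclear. Our purpose is to settle the corresponding question for groups, stated in \cite[Questions~6.19]{Au2}: \emph{Is every strongly reflexive group a nuclear group?} The answer is negative, even for Polish groups.

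We start from an idea of Ardanza-Trevijano, Chasco, Dom\'{\i}nguez and Tkachenko \cite{ACDT}, found independently by Galindo and Macario \cite{GM}. They show that a pseudocompact group $G$ is reflexive if its countable subgroups are $h$-embedded, that is, if all homomorphisms of these subgroups to the circle extend to continuous characters of $G$. The hypotheses say that $G$ is $G_\delta$-dense in a compact group and that $G^\wedge$ is $G_\delta$-dense in the group of all characters. Largeness of each group removes the infinite compact subsets of the other, and reflexivity then follows from pointwise duality. Baire category versions of this argument appear in \cite{BT,FHST,XY}. The reflexive groups obtained in these papers are precompact, and hence nuclear.

In Theorem~\ref{Th:crit} we apply the argument to groups which need not be precompact. It is essential here to weaken $G_\delta$-density to non-meagerness. If all countable subgroups are $h$-embedded, they are all closed, whereas the weaker condition allows a group to have no nontrivial proper closed subgroups at all. In Theorem~\ref{Th:G} we construct in this way a strongly reflexive group which is not nuclear, and is not even a Schwartz group. By Corollary~\ref{Cor:univ}, its completion contains every separable locally quasi-convex group, for instance every separable Banach space.

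The positive theorems quoted above concern complete groups with many compact subsets, so one may still hope for a positive answer there. In Section~\ref{Sec:Polish} we rule this out. We again eliminate closed subgroups, but replace the category argument by a computation of the dual. The result, Theorem~\ref{Th:S}, is an explicit non-nuclear strongly reflexive Polish group. Its dual is a non-nuclear strongly reflexive $k_\omega$-group. In particular, there is an infinite Abelian Polish group in which every nonzero element generates a dense subgroup. We know of no earlier group with this property.

\subsection*{Notation and preliminary facts}
Topological groups are Abelian and Hausdorff. We write $\T=\mathbb{R}/\Z$, denote by $\|t\|$ the distance from $t\in\T$ to $0$, and put $\T_+=\{t:\|t\|\le1/4\}$. For $A\subset G$, $E\subset G^\wedge$ and $x\in G$, let
\[
\|x\|_E=\sup_{\chi\in E}\|\chi(x)\|,\qquad
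A^\triangleright=\{\chi\in G^\wedge:\chi(A)\subset\T_+\},\qquad
E^\triangleleft=\{x\in G:\|x\|_E\le \tfrac14\}.
\]
The set $E$ is \emph{equicontinuous} if $E^\triangleleft$ is a neighborhood of $0$. The group $G$ is \emph{locally quasi-convex} if it has a base at $0$ consisting of sets of the form $E^\triangleleft$. By $G^\wedge_p$ we mean $G^\wedge$ with the topology of pointwise convergence. It is a subgroup of the compact group $\Hom(G,\T)$ of all homomorphisms $G\to\T$. We use the following standard facts.

\begin{enumerate}
\item[(F1)] If $t_1,\dots,t_r\in\T$ and all sums $\sum\epsilon_jt_j$ with $\epsilon_j\in\{0,\pm1\}$ lie in $\T_+$, then $\sum\|t_j\|\le1/4$. (Change signs so that each $t_j$ is represented in $[0,1/4]$; inductively, the real partial sums stay in $[0,1/4]$.) In particular, $t,2t,\dots,Rt\in\T_+$ implies $\|t\|\le1/(4R)$.
\item[(F2)] If $U$ is a neighborhood of $0$, then $U^\triangleright$ is compact in $G^\wedge_p$. The mapping $\alpha_G$ is continuous iff all compact subsets of $G^\wedge$ are equicontinuous, and this holds when $G$ is metrizable. If $G$ is locally quasi-convex, then $\alpha_G$ is injective and open onto its image. The dual of a reflexive group is reflexive. See \cite{Au1}.
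\item[(F3)] Every continuous character of $G^\wedge_p$ is evaluation at a point of $G$. A subgroup of $\Hom(G,\T)$ is dense iff it separates the points of $G$. See \cite{CR}.
\end{enumerate}

A nontrivial group is \emph{topologically simple} if each of its nonzero elements generates a dense subgroup. Such a group is separable. If $G$ is reflexive and both $G$ and $G^\wedge$ are topologically simple, then $G$ and $G^\wedge$ are strongly reflexive. Some authors also require in the definition that closed subgroups be in duality with the quotients by their annihilators. This is automatic in the situation just described.

For symmetric convex subsets $X,Y$ of a real vector space, $d_k(X,Y)$ is the infimum of the numbers $t>0$ such that $X\subset tY+L$ for a subspace $L$ with $\dim L<k$. A group $G$ is \emph{nuclear} \cite[(7.1)]{Ba} if for every neighborhood $U$ of $0$, every $c>0$ and every integer $m\ge1$, there exist a real vector space $F$, symmetric convex sets $X,Y\subset F$, a subgroup $K\subset F$ and a homomorphism $\varphi\colon K\to G$ such that $d_k(X,Y)\le ck^{-m}$ for all $k$, the set $\varphi(K\cap X)$ is a neighborhood of $0$, and $\varphi(K\cap Y)\subset U$.

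We need only one consequence of this definition, a form of the usual entropy estimate for nuclear spaces.

\begin{lemma}\label{Le:ent}
Let $G$ be nuclear and let $E\subset G^\wedge$ be equicontinuous. There is a neighborhood $V$ of $0$ with the following property. If $R\ge1$ is an integer, $A\subset V$, and $\|x-y\|_E>1/(4R)$ for all distinct $x,y\in A$, then $|A|\le(9R)^{4R}$.
\end{lemma}

\begin{proof}
Apply the definition with $U=E^\triangleleft$, $c=1/2$ and $m=1$, and put $V=\varphi(K\cap X)$. Since $d_1(X,Y)<1$, we have $X\subset Y$, so we may assume that $Y$ spans $F$. Let $q$ be the Minkowski seminorm of $Y$. Choose a subspace $L$ with $\dim L<4R$ and $X\subset\frac1{4R}Y+L$. For $x\in A$, take $z_x\in K\cap X$ with $\varphi(z_x)=x$, and $z'_x\in L$ with $q(z_x-z'_x)\le1/(4R)$. Then $q(z'_x)\le2$.

If $x\ne y$, then $q(z_x-z_y)\ge1/R$. Otherwise $l(z_x-z_y)\in K\cap Y$ for $l=1,\dots,R$, and (F1) gives $\|x-y\|_E\le1/(4R)$. Hence $q(z'_x-z'_y)\ge1/(2R)$. In the normed space $L/(L\cap\ker q)$, the open balls of radius $1/(4R)$ about the points $z'_x$ are therefore disjoint. They lie in a ball of radius $2+1/(4R)$, and comparison of volumes gives $|A|\le(8R+1)^{4R}$.
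\end{proof}

\section{Strong reflexivity of groups without infinite compact subsets}
We first give a sufficient condition for strong reflexivity, and then construct a non-nuclear group which satisfies it. The next fact is due to Chasco, Mart\'{\i}n-Peinador and Tarieladze \cite{CMT}. We include its short proof.

\begin{lemma}\label{Le:eq}
If a separable group $G$ is non-meager in itself, then every compact set $K\subset G^\wedge_p$ is equicontinuous.
\end{lemma}

\begin{proof}
A countable dense subset of $G$ separates the points of $K$. Hence $K$ is metrizable, and $C(K,\T)$ is separable in the uniform metric. So is the image of $G$ in $C(K,\T)$. It follows that countably many translates of the closed set $B=\{x:\|x\|_K\le1/8\}$ cover $G$. Thus $B$ has nonempty interior, and $K^\triangleleft\supset B-B$ is a neighborhood of $0$.
\end{proof}

The following is our counterpart of \cite[Theorems~2.3 and~2.4]{ACDT}.

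\begin{theorem}\label{Th:crit}
Let $G$ be a topologically simple, locally quasi-convex group such that $G$ and $G^\wedge_p$ are non-meager in themselves. Then all compact subsets of $G$ are finite, $G^\wedge$ is topologically simple, and $G$ is strongly reflexive.
\end{theorem}

\begin{proof}
Put $H=G^\wedge_p$. A nonzero $\chi\in H$ has trivial kernel, so it generates a dense subgroup of $\Hom(G,\T)$, by (F3). Hence $H$ is topologically simple and dense in $\Hom(G,\T)$. In particular, Lemma~\ref{Le:eq} applies to both $G$ and $H$.

Let $C\subset G$ be compact. Evaluation maps $C$ onto a compact subset of $H^\wedge_p$, which is equicontinuous. So $C^\triangleright$ is a neighborhood of $0$ in $H$, and its closure $W$ is a neighborhood of $0$ in $\Hom(G,\T)$. The dual of $\Hom(G,\T)$ is $G$ with the discrete topology. By the Ascoli theorem the polar of $W$ is compact in that topology, and hence finite. This polar contains $C$, so $C$ is finite.

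Consequently $G^\wedge=H$ as topological groups, and $\alpha_G$ is surjective by (F3). Lemma~\ref{Le:eq}, applied to $G$, shows that the compact subsets of $G^\wedge$ are equicontinuous. By (F2), $\alpha_G$ is a topological isomorphism. As $G$ and $G^\wedge$ are topologically simple, $G$ is strongly reflexive.
\end{proof}

Our group will be generated by the rows of a $\cc\times\cc$ matrix, where $\cc=2^\omega$, and the columns will supply characters. We need a two-sided version of the theorem on non-meager free sets of Medini, Repov\v{s} and Zdomskyy \cite{MRZ}. The proof combines Mycielski's method \cite{My} with a familiar use of ultrafilters to produce non-meager sets (compare \cite{RS}).

\begin{lemma}\label{Le:matrix}
Let $X$ be a nonempty Polish space without isolated points, and let $W_r\subset X^{r\times r}$ be comeager for each $r\ge1$. There is a mapping $a\colon\cc\times\cc\to X$ such that:
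\begin{enumerate}
\item[a)] $(a(\alpha_i,\xi_j))_{i,j\le r}\in W_r$ whenever $\alpha_1,\dots,\alpha_r$ are distinct and $\xi_1,\dots,\xi_r$ are distinct;
\item[b)] the set of rows of $a$ and the set of columns of $a$ are non-meager in $X^\cc$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $X$ and the Cantor space $2^\omega$ contain a dense $G_\delta$ copy $X_0$ of the irrationals. Replace $W_r$ by $W_r\cap X_0^{r\times r}$. Then a) forces all entries to lie in $X_0$. Moreover, a subset of a dense subspace is meager in that subspace iff it is meager in the whole space. We may therefore assume that $X=2^\omega$.

\emph{Step 1.} For each $r$, take a decreasing sequence of dense open sets $O_{r,n}$ with $\bigcap_nO_{r,n}\subset W_r$. We choose $0=l_0<l_1<\cdots$ and, writing $L_n=[l_n,l_{n+1})$, words $b_n(s,t)\in2^{L_n}$ for $s,t\in2^n$, with the following property.
\begin{quote}
If $r\le n$, the words $s_1,\dots,s_r\in2^n$ are distinct, the words $t_1,\dots,t_r\in 2^n$ are distinct, and $z\in X^{r\times r}$ satisfies $z_{ij}|L_n=b_n(s_i,t_j)$ for all $i,j$, then $z\in O_{r,n}$.
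\end{quote}
Once $l_n$ is known, there are finitely many choices of $r$, $(s_i)$, $(t_j)$ and the initial segments $z_{ij}|l_n$. We treat them in turn. Each time we lengthen the words $b_n(s_i,t_j)$ so that the resulting basic open set lies in $O_{r,n}$. This is possible because $O_{r,n}$ is dense and open and the pairs $(s_i,t_j)$ are distinct. Finally we extend all the words to a common positive length.

Fix an injection $\alpha\mapsto\alpha^*$ of $\cc$ into $2^\omega$ and a free ultrafilter $\mathcal U$ on $\omega$. Let $b(\alpha,\xi)\in X$ be the point whose restriction to each $L_n$ is $b_n(\alpha^*|n,\xi^*|n)$. For $b\in X$, put
\[
[b]=\bigl\{z\in X:\{n:z|L_n=b|L_n\}\in\mathcal U\bigr\}.
\]
Every matrix with $a(\alpha,\xi)\in[b(\alpha,\xi)]$ for all $\alpha,\xi$ satisfies a). Indeed, finite intersections of members of $\mathcal U$ are infinite, so each submatrix as in a) belongs to $O_{r,n}$ for infinitely many $n$.

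\emph{Step 2.} We claim that for any points $b^0,b^1,\ldots\in X$, the product $\prod_j[b^j]$ meets every comeager set $W\subset X^\omega=2^{\omega\times\omega}$. Take decreasing dense open sets $O_m$ with $\bigcap_mO_m\subset W$. By the same finite extension argument, we find $0=n_0<n_1<\cdots$ and functions
\[
\sigma_m\colon Q_{m+1}\setminus Q_m\to2,\qquad\text{where } Q_m=[0,n_m)\times[0,l_{n_m}),
\]
such that every point extending $\sigma_m$ lies in $O_m$. Let $D$ be the set of even numbers or the set of odd numbers, chosen so that $\bigcup_{m\in D}[n_m,n_{m+1})\in\mathcal U$. Let $z$ extend $\sigma_m$ for all $m\notin D$, and put $z(j,l)=b^j(l)$ at all remaining places. Then $z\in W$. If $m\in D$ and $n_m>j$, then $z(j,\cdot)$ agrees with $b^j$ on $L_n$ for every $n\in[n_m,n_{m+1})$. Hence $z(j,\cdot)\in[b^j]$ for each $j$.

\emph{Step 3.} Consider all pairs $(J,W)$, where $J\subset\cc$ is countably infinite and $W$ is a dense $G_\delta$-set in $X^J$. There are $\cc$ such pairs, and $\operatorname{cf}(\cc)>\omega$. So we can assign to them distinct ordinals $\gamma=\gamma(J,W)<\cc$ with $\gamma>\sup J$. For each pair, use Step~2 to choose
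\[
(a(\gamma,\xi))_{\xi\in J}\in W\cap\prod_{\xi\in J}[b(\gamma,\xi)],\qquad
(a(\alpha,\gamma))_{\alpha\in J}\in W\cap\prod_{\alpha\in J}[b(\alpha,\gamma)].
\]
No entry is specified twice, since $\gamma$ is the larger of its two distinct indices. For all other entries put $a(\alpha,\xi)=b(\alpha,\xi)$. Then a) holds by Step~1.

As $X^\cc$ has countable cellularity, each of its dense open subsets contains a dense union of countably many basic open sets. Thus every comeager subset of $X^\cc$ contains $\{x:x|J\in W\}$ for one of our pairs. It therefore contains a row and a column of $a$, which proves b).
\end{proof}

Let $\Delta$ be the Cantor set and let $M=C(\Delta,\T)$, with the metric given by $\|f\|_\infty=\sup_d\|f(d)\|$. This is a Polish group without isolated points. It is locally quasi-convex: by (F1), the closed ball of radius $1/(4R)$ equals $E^\triangleleft$, where $E$ consists of the characters $f\mapsto lf(d)$ with $d\in\Delta$ and $1\le l\le R$. The next proof is essentially Kaufman's category argument for Kronecker sets \cite{Ka}.

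\begin{lemma}\label{Le:gen}
Let $W_r$ be the set of all $z\in M^{r\times r}$ such that every nontrivial integer combination of the rows of $z$ generates a dense subgroup of $M^r$. Then $W_r$ is comeager.
\end{lemma}

\begin{proof}
Since $\Delta$ is compact and zero-dimensional, each element of $M$ lifts to a continuous function $\Delta\to[-1,1]$. Hence, for $n\ge1$, each element of $M^r$ has the form $nf'$ with $\|f'\|_\infty\le1/n$. Given $f,h\in M^r$, write $h-nf=nf'$ in this way. Then $n(f+f')=h$. It follows that $\bigcup_n\{f:nf\in O\}$ is dense and open for every nonempty open $O\subset M^r$. So the elements which generate a dense subgroup form a comeager set $\Gamma\subset M^r$.

For $m\in\Z^r\setminus\{0\}$, the mapping $z\mapsto\sum_im_iz_i$ is a continuous homomorphism of $M^{r\times r}$ onto the divisible group $M^r$. It is open because both groups are Polish. The preimage of $\Gamma$ is therefore comeager, and $W_r$ is the intersection of these countably many preimages.
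\end{proof}

Recall from \cite{Sch} that $G$ is a \emph{Schwartz group} if for every neighborhood $U$ of $0$ there is a neighborhood $V$ of $0$ which, for each $R$, is covered by finitely many translates of $\{x:x,2x,\dots,Rx\in U\}$.

\begin{theorem}\label{Th:G}
The group $M^\cc$ contains a dense, topologically simple, strongly reflexive subgroup $G$ without infinite compact subsets. The group $G$ is neither nuclear nor a Schwartz group.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{Le:matrix} to $X=M$ and the sets $W_r$ of Lemma~\ref{Le:gen}. Let $G$ be generated by the rows $g_\alpha=a(\alpha,\cdot)$. As a subgroup of $M^\cc$, it is locally quasi-convex.

Let $g$ be a nontrivial integer combination of distinct rows, and let $J\subset\cc$ be finite. Adding rows with coefficient $0$ and enlarging $J$, we may assume that the rows involved and the columns in $J$ form a square matrix. By a) of Lemma~\ref{Le:matrix}, $g|J$ generates a dense subgroup of $M^J$. Hence $g$ generates a dense subgroup of $M^\cc$, and in particular $g\ne0$. Thus $G$ is dense in $M^\cc$, topologically simple, and free Abelian with basis $\{g_\alpha:\alpha<\cc\}$.

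By b) of Lemma~\ref{Le:matrix}, $G$ is non-meager in $M^\cc$, and hence in itself. Identify $\Hom(G,\T)$ with $\T^\cc$ by means of the basis. Fix $d\in\Delta$, and let $\pi\colon M^\cc\to\T^\cc$ be evaluation at $d$ in each coordinate. This mapping is continuous and open, so it takes non-meager sets to non-meager sets. It takes the $\xi$th column of $a$ to the continuous character $x\mapsto x(\xi)(d)$ of $G$. Hence $G^\wedge_p$ is non-meager in $\T^\cc$, and so in itself. By Theorem~\ref{Th:crit}, $G$ is strongly reflexive and has no infinite compact subsets.

Finally, the characters $x\mapsto x(0)(d)$, $d\in\Delta$, form an equicontinuous set $E$ with $\|x\|_E=\|x(0)\|_\infty$. Let $V$ be any neighborhood of $0$ in $G$. Since $G$ is dense, the closure of $\{x(0):x\in V\}$ contains a closed ball of $M$ about $0$, of some radius $\delta\in(0,1/4)$. This ball contains the functions $\delta\cdot1_C$, with $C\subset\Delta$ clopen, and their mutual distances equal $\delta$. So $V$ contains an infinite set $A$ with $\|x-y\|_E>\delta/2$ for distinct $x,y\in A$. By Lemma~\ref{Le:ent}, $G$ is not nuclear. By (F1), the definition of a Schwartz group fails for $U=E^\triangleleft$.
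\end{proof}

Nuclearity cannot be replaced in the question by any other property which passes to completions and subgroups, unless all separable locally quasi-convex groups have it:

\begin{corollary}\label{Cor:univ}
There is a strongly reflexive group whose completion contains a topologically isomorphic copy of every separable locally quasi-convex group.
\end{corollary}

\begin{proof}
The completion of the group in Theorem~\ref{Th:G} is $M^\cc$. A separable locally quasi-convex group $L$ has weight at most $\cc$, so it has a base $\{U_\xi:\xi<\cc\}$ at $0$ with $U_\xi=(U_\xi^\triangleright)^\triangleleft$. Each $U_\xi^\triangleright\subset L^\wedge_p$ is compact, and it is metrizable because $L$ is separable. Choose continuous surjections $\rho_\xi\colon\Delta\to U_\xi^\triangleright$, and define $j_\xi\colon L\to M$ by $j_\xi(x)(d)=\rho_\xi(d)(x)$. The homomorphism $j_\xi$ is continuous by (F1), and $\|j_\xi(x)\|_\infty\le1/4$ iff $x\in U_\xi$. Hence the diagonal product of the $j_\xi$ embeds $L$ in $M^\cc$.
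\end{proof}

\section{Strong reflexivity of a non-nuclear Polish group}\label{Sec:Polish}
Our second example is a subgroup of $\T$ with a finer topology. Groups defined by the convergence of a series $\sum\|u_nx\|^p$ were considered by Aaronson and Nadkarni \cite{AN}, and their duality was studied by Gabriyelyan \cite{Ga}. We insert all powers of a weight, as in a power series space. The weight occasionally jumps to $u_n$, which excludes closed subgroups. Between jumps it stays constant for a very long time, which excludes nuclearity.

Fix primes $u_1<u_2<\cdots$ with
\[
u_{n+1}\ge10\,u_n^{\,n+1}.
\]
Choose recursively $1=n_1<n_2<\cdots$ so that, with $v_i=u_{n_i}$ and $R_i=v_i^{\,i}$, the interval of integers $I_i=[n_i,n_{i+1})$ satisfies
\[
|I_i|>(9R_i)^{4R_i}.
\]
Put $w_n=v_i$ for $n\in I_i$. The sequence $(w_n)$ is nondecreasing and unbounded, $2\le w_n\le u_n$, and $w_n=u_n$ when $n=n_i$. For $x\in\T$ and $k,n\ge1$, let
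\[
p_{k,n}(x)=\sum_{j\ge n}w_j^k\|u_jx\|,\qquad p_k(x)=p_{k,1}(x).
\]
We give the group
\[
S=\{x\in\T:p_k(x)<\infty\text{ for all }k\}
\]
the topology defined by the subadditive functions $p_k$. Since $p_{k+1}\ge2p_k$, the sets $U_k=\{x\in S:p_k(x)\le1/4\}$ form a base at $0$. Since $u_1$ and $u_2$ are coprime, the inclusion $S\to\T$ is continuous. A Cauchy sequence $(x_m)$ in $S$ therefore converges in $\T$ to some $x$, and $p_k(x-x_m)\le\liminf_lp_k(x_l-x_m)$ by Fatou's lemma. Thus $S$ is a complete metrizable group.

From $\sum_{j<n}u_j\le2u_{n-1}\le u_n$ we obtain, for $n\ge2$,
\begin{equation}\label{eq:split}
p_k(x)\le2w_{n-1}^ku_{n-1}\|x\|+p_{k,n}(x)\le u_n^{k+1}\|x\|+p_{k,n}(x).
\end{equation}
We also put
\[
\varepsilon_n=\frac{u_n}{u_{n+1}}\le\frac1{10\,u_n^{\,n}},\qquad
\eta_{k,n}=\sum_{j\ge n}u_j^k\varepsilon_j.
\]
The last series converges, so $\eta_{k,n}\to0$ as $n\to\infty$, for every $k$. For $x\in\T$, let $a_n(x)$ be an integer such that $\|x-a_n(x)/u_n\|=\|u_nx\|/u_n$. If $x\ne0$, then for large $n$ the integer $a_n(x)$ is not divisible by $u_n$, and so is invertible modulo $u_n$.

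\begin{lemma}\label{Le:round}
For every $t\in\T$ and $n\ge1$, there is $x\in S$ such that $\|x-t\|\le1/u_n$ and $\|u_jx\|\le\varepsilon_j$ for all $j\ge n$.
\end{lemma}

\begin{proof}
Put $t_{n-1}=t$ and $t_j=a_j(t_{j-1})/u_j$ for $j\ge n$. Then $\|t_j-t_{j-1}\|\le1/(2u_j)$. So $(t_j)$ converges in $\T$ to a point $x$ with $\|x-t_j\|\le1/u_{j+1}$ for all $j\ge n-1$. Since $u_jt_j=0$ for $j\ge n$, the required inequalities follow. Also $p_{k,n}(x)\le\eta_{k,n}$ for every $k$, so $x\in S$.
\end{proof}

\begin{proposition}\label{Pro:simple}
$S$ is an infinite topologically simple Polish group.
\end{proposition}

\begin{proof}
By Lemma~\ref{Le:round}, $S$ is dense in $\T$, and hence infinite. Let $x,y\in S$ with $x\ne0$. For $n=n_i$ with $i$ large, choose an integer $r_i\in[0,u_n)$ such that $r_ia_n(x)\equiv a_n(y)\pmod{u_n}$. The element $z_i=r_ix-y$ satisfies $\|z_i\|\le\|u_nx\|+\|u_ny\|$. Since $w_n=u_n$, it follows that
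\[
u_n^{k+1}\|z_i\|\le p_{k+1,n}(x)+p_{k+1,n}(y).
\]
Since $r_i\le w_j$ for $j\ge n$, the same bound holds for $p_{k,n}(z_i)$. By \eqref{eq:split},
\[
p_k(z_i)\le2p_{k+1,n_i}(x)+2p_{k+1,n_i}(y)\longrightarrow0\qquad(i\to\infty)
\]
for every $k$. Thus $r_ix\to y$ in $S$. So $S$ is topologically simple. In particular it is separable, and hence Polish.
\end{proof}

We now describe $S^\wedge$. We identify an integer $m$ with the character $x\mapsto mx$. Let $C_k$ be the set of integer sequences $c=(c_j)_{j\ge1}$ with $|c_j|\le w_j^k$ for all $j$, and let $C_{k,n}$ consist of those $c\in C_k$ with $c_j=0$ for $j<n$. For $c\in C_k$, the formula
\[
\chi_c(x)=\sum_jc_ju_jx
\]
defines a character of $S$ with $\|\chi_c(x)\|\le p_k(x)$. Thus $\chi_c\in U_k^\triangleright$.

\begin{lemma}\label{Le:basic}
The following hold for every $k\ge1$.
\begin{enumerate}
\item[a)] Each neighborhood of $0$ in $S^\wedge$ contains $\{\chi_c:c\in C_{k,n}\}$ for all large $n$. In particular, for $c\in C_k$ the integers $\sum_{j<n}c_ju_j$ converge to $\chi_c$ in $S^\wedge$.
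\item[b)] If $x\in\T$ and $\sum_jc_ju_jx\in\T_+$ for all finitely supported $c\in C_{k,n}$, then $p_{k,n}(x)\le1/4$.
\item[c)] $U_k=\{\chi_c:c\in C_k\}^\triangleleft$. Hence $S$ is locally quasi-convex.
\end{enumerate}
\end{lemma}

\begin{proof}
a) For $c\in C_{k,n}$ we have $\|\chi_c(x)\|\le p_{k,n}(x)\le p_{k+1}(x)/w_n$, and $p_{k+1}$ is bounded on each compact subset of $S$.

b) Apply (F1) to the elements $u_jx$, $n\le j\le m$, each repeated $w_j^k$ times, and let $m\to\infty$.

c) This follows from b) with $n=1$ and the inequality $\|\chi_c(x)\|\le p_k(x)$.
\end{proof}

\begin{lemma}\label{Le:dual}
Every $\chi\in S^\wedge$ has the form $\chi_c$ with $c\in\bigcup_lC_l$. Consequently $\Z$ is dense in $S^\wedge$.
\end{lemma}

\begin{proof}
Take $k\ge2$ with $\chi\in U_{k-1}^\triangleright$. Then
\[
\|\chi(x)\|\le2p_{k-1}(x)\le p_k(x)\qquad(x\in S).
\]
Indeed, the first inequality is trivial if $x=0$ or $p_{k-1}(x)>1/4$. Otherwise it follows from (F1) with $R=\lfloor1/(4p_{k-1}(x))\rfloor$.

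Call a real sequence $(t_n)$ \emph{negligible} if $u_n^lt_n\to0$ for every $l$. The sequences $(\varepsilon_n)$ and $(\eta_{k+1,n})$ are negligible, the latter because $u_n^l\eta_{k+1,n}\le\eta_{k+1+l,n}$. If $(t_n)$ is negligible, so is $(t_{n+1})$. For sequences in $\T$, write $s_n\approx s'_n$ if $(\|s_n-s'_n\|)$ is negligible. This relation is preserved on multiplication by integers bounded in absolute value by a fixed power of $u_n$.

By Lemma~\ref{Le:round} with $t=1/2$ and $n=2$, there is a nonzero $e\in S$ with $\|u_je\|\le\varepsilon_j$ for $j\ge2$. Put $\theta=\chi(e)$. For $n\ge2$ and any integer $r\in[0,u_n]$, inequality \eqref{eq:split} gives
\begin{equation}\label{eq:theta}
\|r\theta\|\le p_k(re)\le2w_{n-1}^ku_{n-1}\|re\|+\eta_{k+1,n}.
\end{equation}
Taking $r=u_n$, we see that $u_n\theta\approx0$. Thus $e\approx a_n(e)/u_n$ and $\theta\approx a_n(\theta)/u_n$.

For large $n$, let $r_n\in[0,u_n)$ be the inverse of $a_n(e)$ modulo $u_n$. Choose an integer $m_n\equiv r_na_n(\theta)\pmod{u_n}$ with $|m_n|\le u_n/2$. Then
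\[
r_ne\approx1/u_n,\qquad r_n\theta\approx m_n/u_n,\qquad m_ne\approx\theta.
\]
Put $r=r_n$ in \eqref{eq:theta} and multiply by $u_n$. The error terms tend to $0$, so $|m_n|\le3w_{n-1}^ku_{n-1}$ for large $n$. Hence the differences $D_n=m_{n+1}-m_n$ eventually satisfy $|D_n|\le4w_n^ku_n$, and
\[
D_na_n(e)/u_n\approx D_ne\approx0.
\]
The left-hand side is either $0$ or at distance at least $1/u_n$ from $0$. Therefore $u_n$ divides $D_n$ for large $n$.

Fix $N\ge3$ so that all of this holds for $n\ge N$, and put $c_n=D_n/u_n$ for these $n$. Then $|c_n|\le4w_n^k$. Since $u_1$ and $u_2$ are coprime, we can choose integers $c_1,\dots,c_{N-1}$ with $\sum_{j<N}c_ju_j=m_N$. As $w_n\ge2$ for all $n$, we have $c\in C_l$ for some $l$. Moreover,
\[
\chi_c(e)=\lim_nm_ne=\theta=\chi(e).
\]
By Proposition~\ref{Pro:simple}, $e$ generates a dense subgroup of $S$, so $\chi=\chi_c$. The density of $\Z$ follows from a) of Lemma~\ref{Le:basic}.
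\end{proof}

\begin{proposition}\label{Pro:refl}
The group $S$ is reflexive, and $S^\wedge$ is topologically simple.
\end{proposition}

\begin{proof}
Since $S$ is metrizable and locally quasi-convex, $\alpha_S$ is a topological embedding, by (F2). Let $\zeta\in S^{\wedge\wedge}$ and put $x=\zeta(1)\in\T$. Given $k$, item a) of Lemma~\ref{Le:basic} provides $n$ such that $\zeta(\chi_c)\in\T_+$ for all $c\in C_{k,n}$. For finitely supported $c$ we have $\zeta(\chi_c)=\sum_jc_ju_jx$, so $p_{k,n}(x)\le1/4$ by item b). Hence $x\in S$. The continuous characters $\zeta$ and $\alpha_S(x)$ agree on the dense subgroup $\Z$, so they coincide. Thus $S$ is reflexive.

Now take two elements of $S^\wedge$, the first of them nonzero. By Lemma~\ref{Le:dual}, they are $\chi_c$ and $\chi_d$ with $c,d\in C_k$ for some $k$. Put $m_n=\sum_{j<n}c_ju_j$ and $m'_n=\sum_{j<n}d_ju_j$. For $n>k$ we have
\[
|m_n|,\,|m'_n|\le2u_{n-1}^{k+1}<u_n.
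\]
Since $m_n\to\chi_c\ne0$, for large $n$ the integer $m_n$ is nonzero, and so is invertible modulo $u_n$. For $n=n_i$ with $i$ large, choose integers $r_i\in[0,u_n)$ and $s$ such that $r_im_n-m'_n=su_n$. Then $|s|\le u_n$, and $r_i\chi_c-\chi_d=\chi_{c'}$, where
\[
c'_j=0\ \ (j<n),\qquad c'_n=s+r_ic_n-d_n,\qquad c'_j=r_ic_j-d_j\ \ (j>n).
\]
For $j\ge n$ we have $u_n\le w_j$, and hence $|c'_j|\le w_j+w_j^{k+1}\le w_j^{k+2}$. So $c'\in C_{k+2,n_i}$. By a) of Lemma~\ref{Le:basic}, $r_i\chi_c\to\chi_d$ as $i\to\infty$.
\end{proof}

\begin{theorem}\label{Th:S}
The Polish group $S$ and its dual $S^\wedge$ are strongly reflexive, and neither of them is nuclear.
\end{theorem}

\begin{proof}
Strong reflexivity follows from Propositions~\ref{Pro:simple} and~\ref{Pro:refl}.

For $n\in I_i$, Lemma~\ref{Le:round} gives $y_n\in S$ with
\[
\Bigl\|y_n-\frac1{R_iu_n}\Bigr\|\le\frac1{u_{n+1}},\qquad\|u_jy_n\|\le\varepsilon_j\quad(j>n).
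\]
By \eqref{eq:split} with $n+1$ in place of $n$,
\[
p_k(y_n)\le2v_i^k\Bigl(\frac1{R_i}+\varepsilon_n\Bigr)+\eta_{k,n+1}\le2v_i^{k-i}+2\eta_{k,n}.
\]
Hence $y_n\to0$ in $S$. Also $u_n\to0$ in $S^\wedge$, by a) of Lemma~\ref{Le:basic}.

For $m\in I_i$ we have $u_m\ge v_i$ and $m\ge i$, so $\varepsilon_m\le1/(10R_i)$. Let $m,n\in I_i$ be distinct. If $m<n$, then $\|u_my_n\|\le u_m\|y_n\|\le2u_m/u_n\le2\varepsilon_m$. If $m>n$, then $\|u_my_n\|\le\varepsilon_m$. Finally, $\|u_ny_n\|\ge1/R_i-\varepsilon_n$. These estimates give
\begin{equation}\label{eq:sep}
\|u_n(y_n-y_m)\|\ge\frac7{10R_i},\qquad\|(u_n-u_m)y_n\|\ge\frac7{10R_i}.
\end{equation}

The set $E=\{u_n:n\ge1\}\subset U_1^\triangleright$ is equicontinuous. Every neighborhood of $0$ in $S$ contains $\{y_n:n\in I_i\}$ for large $i$. By \eqref{eq:sep}, this set has $|I_i|>(9R_i)^{4R_i}$ elements, whose mutual $\|\cdot\|_E$-distances exceed $1/(4R_i)$. By Lemma~\ref{Le:ent}, $S$ is not nuclear.

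The set $\{0\}\cup\{y_n:n\ge1\}$ is compact, so $E'=\{\alpha_S(y_n):n\ge1\}$ is equicontinuous on $S^\wedge$. Every neighborhood of $0$ in $S^\wedge$ contains $\{u_n:n\in I_i\}$ for large $i$. The second inequality in \eqref{eq:sep} and Lemma~\ref{Le:ent}, applied to $E'$, show that $S^\wedge$ is not nuclear.
\end{proof}

The dual of a metrizable group is a $k_\omega$-group \cite[4.7]{Au1}. Hence strong reflexivity does not imply nuclearity among $k_\omega$-groups either.

\begin{remark}
Unlike the group in Theorem~\ref{Th:G}, $S$ is a Schwartz group. Indeed, for $x,y\in U_{k+1}$ and $n\ge2$, inequality \eqref{eq:split} gives $p_k(x-y)\le u_n^{k+1}\|x-y\|+1/(2w_n)$, so $U_{k+1}$ is totally bounded with respect to $p_k$. We do not know whether every metrizable strongly reflexive group is a Schwartz group.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AN} J.~Aaronson and M.~Nadkarni, \emph{$L_\infty$ eigenvalues and $L_2$ spectra of non-singular transformations}, Proc. London Math. Soc. (3) 55 (1987), 538--570.

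\bibitem{ACDT} S.~Ardanza-Trevijano, M.\,J.~Chasco, X.~Dom\'{\i}nguez and M.\,G.~Tkachenko, \emph{Precompact noncompact reflexive Abelian groups}, Forum Math. 24 (2012), 289--302. Numbering as in arXiv:1001.4895.

\bibitem{Au1} L.~Au{\ss}enhofer, \emph{Contributions to the duality theory of Abelian topological groups and to the theory of nuclear groups}, Dissertationes Math. 384 (1999).

\bibitem{Au2} L.~Au{\ss}enhofer, \emph{On the nuclearity of dual groups}, arXiv:1209.3993.

\bibitem{Sch} L.~Au{\ss}enhofer, M.\,J.~Chasco, X.~Dom\'{\i}nguez and V.~Tarieladze, \emph{On Schwartz groups}, Studia Math. 181 (2007), 199--210.

\bibitem{BB} M.~Banaszczyk and W.~Banaszczyk, \emph{Characterization of nuclear spaces by means of additive subgroups}, Math. Z. 186 (1984), 125--133.

\bibitem{Ba} W.~Banaszczyk, \emph{Additive Subgroups of Topological Vector Spaces}, Lecture Notes in Math. 1466, Springer, 1991.

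\bibitem{BHM} R.~Brown, P.\,J.~Higgins and S.\,A.~Morris, \emph{Countable products and sums of lines and circles: their closed subgroups, quotients and duality properties}, Math. Proc. Cambridge Philos. Soc. 78 (1975), 19--32.

\bibitem{BT} M.~Bruguera and M.~Tkachenko, \emph{Pontryagin duality in the class of precompact Abelian groups and the Baire property}, J. Pure Appl. Algebra 216 (2012), 2636--2647.

\bibitem{CDM} M.\,J.~Chasco, D.~Dikranjan and E.~Mart\'{\i}n-Peinador, \emph{A survey on reflexivity of abelian topological groups}, Topology Appl. 159 (2012), 2290--2309.

\bibitem{CMT} M.\,J.~Chasco, E.~Mart\'{\i}n-Peinador and V.~Tarieladze, \emph{On Mackey topology for groups}, Studia Math. 132 (1999), 257--284.

\bibitem{CR} W.\,W.~Comfort and K.\,A.~Ross, \emph{Topologies induced by groups of characters}, Fund. Math. 55 (1964), 283--291.

\bibitem{FHST} M.~Ferrer, S.~Hern\'andez, I.~Sep\'ulveda and F.\,J.~Trigos-Arrieta, \emph{The Baire property and precompact duality}, arXiv:2405.02624.

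\bibitem{Ga} S.\,S.~Gabriyelyan, \emph{Groups of quasi-invariance and the Pontryagin duality}, Topology Appl. 157 (2010), 2786--2802.

\bibitem{GM} J.~Galindo and S.~Macario, \emph{Pseudocompact group topologies with no infinite compact subsets}, J. Pure Appl. Algebra 215 (2011), 655--663.

\bibitem{Ka} R.~Kaufman, \emph{A functional method for linear sets}, Israel J. Math. 5 (1967), 185--187.

\bibitem{MRZ} A.~Medini, D.~Repov\v{s} and L.~Zdomskyy, \emph{Non-meager free sets and independent families}, Proc. Amer. Math. Soc. 145 (2017), 4061--4073.

\bibitem{My} J.~Mycielski, \emph{Independent sets in topological algebras}, Fund. Math. 55 (1964), 139--147.

\bibitem{RS} A.~Ros{\l}anowski and S.~Shelah, \emph{Small--large subgroups of the reals}, Math. Slovaca 68 (2018), 473--484.

\bibitem{XY} L.-H.~Xie and J.~Yang, \emph{Three problems on separable quotients of precompact Abelian groups}, arXiv:2609.26049.

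\end{thebibliography}
\end{document}
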